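\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bes}{\dot B^{-1+\frac3p}_{p,\infty}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[A short proof of quantitative bounds]{A short proof of quantitative bounds \\ for the 3-D Navier--Stokes equations \\ in the endpoint critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $3<p<\infty$. Hu, Nguyen, Nguyen and Zhang estimated all spatial derivatives of a classical solution of the three-dimensional Navier--Stokes equations in terms of the critical quantities $\|u\|_{L^\infty_T(\dot B^{-1+3/p}_{p,\infty})}$ and $\||D|^{-1+3/p}u\|_{L^\infty_T(L^p)}$. We give a short proof of their theorem, which also removes one exponential from the bound. The Besov hypothesis makes a weighted energy inequality linear, so the solution does not have to be decomposed. Together with $\epsilon$-regularity, this inequality produces a half-space of regularity next to an extreme point of vorticity concentration. One Carleman inequality, proved here and applied once, then replaces the propagation arguments of earlier proofs.

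\medskip
\noindent\textit{Keywords: quantitative regularity, critical Besov spaces, backward uniqueness.}

\medskip
\noindent\textit{Mathematics Subject Classification: 35Q30, 35B44, 76D05.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of the literature}
This paper concerns the incompressible Navier--Stokes system with unit viscosity,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\partial_tu-\Delta u+u\cdot\nabla u&=-\nabla P,\\
\nabla\cdot u&=0,
\end{aligned}
\right.
\end{equation}
for a velocity $u:[0,T]\times\R^3\to\R^3$ and a pressure $P:[0,T]\times\R^3\to\R$. A solution is \emph{classical} if it is smooth and $u$, $P$ and all their derivatives lie in $L^\infty_T(L^2)$. It \emph{blows up} at $T_*<\infty$ if it is classical on $[0,T]$ for every $T<T_*$ but does not extend smoothly to $[0,T_*]$. The system is preserved by
\begin{equation}\label{scaling}
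u(t,x)\mapsto r\,u(r^2t,rx),\qquad P(t,x)\mapsto r^2P(r^2t,rx),\qquad r>0,
\end{equation}
and norms that are invariant under \eqref{scaling} are called critical. Examples are the norms of $L^3$ and of the larger spaces $\dot B^{-1+\frac3p}_{p,q}$ with $p,q>3$.

Leray \cite{Leray} proved that blowup at $T_*$ forces
\begin{equation}\label{leray}
\|u(t)\|_{L^\infty}\ge c\,(T_*-t)^{-\frac12},\qquad t<T_*,
\end{equation}
with an absolute $c>0$. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed, by compactness and backward uniqueness, that the $L^3$ norm cannot stay bounded either. Their criterion was extended to $\dot B^{-1+\frac3p}_{p,q}$ with $3<p,q<\infty$ in \cite{GKP,Alb}. For $q=\infty$, Albritton and Barker \cite{AB} showed that the solution at a blowup time cannot be too small in $\dot B^{-1}_{\infty,\infty}$, relative to the Besov norm of the data. These results give no explicit bounds.

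Tao \cite{Tao} made the $L^3$ theorem quantitative, with a triple exponential bound. Barker and Prange \cite{BP} developed a version of his method in physical space, and Palasek \cite{Pal} treated weighted critical spaces and axisymmetric flows. Recently Liu and Meng \cite{LM} obtained a double exponential bound in $L^3$ without symmetry, by using regular slabs in place of Tao's annuli. In the endpoint space $\Bes$, quantitative bounds are due to Hu, Nguyen, Nguyen and Zhang \cite{HNNZ}. Our purpose is to give a simpler proof of their theorem.

\subsection{Main results and strategy of the proofs}
We prove the following statement.

\begin{theorem}[Quantitative regularity]\label{thm1}
Let $3<p<\infty$ and $M,A\ge2$. Suppose that a classical solution of \eqref{NS} on $[0,T]\times\R^3$ satisfies
\begin{align}
\label{hypM}&\|u\|_{L^\infty_T(\Bes)}\le M,\\
\label{hypA}&\sup_{0<t<T}\bigl\||D|^{-1+\frac3p}u(t)\bigr\|_{L^p}^p\le A.
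\end{align}
Then, with a constant $c_p>0$ that depends only on $p$,
\begin{equation}\label{main}
t^{\frac{1+|\alpha|}2}\|\nabla^\alpha u(t)\|_{L^\infty}\lesssim_{|\alpha|}\exp\Bigl((1+|\alpha|)\,A\exp\bigl(M^{c_p}\bigr)\Bigr)
\end{equation}
for all $\alpha\in\N^3$ and $0<t\le T$.
\end{theorem}

The hypotheses are those of \cite[Theorem 1.1]{HNNZ}, where the right-hand side is $\exp\bigl(2^{|\alpha|}A\exp(\exp(M^{c_p}))\bigr)$. Thus Theorem \ref{thm1} contains that result. The blowup criterion of \cite{HNNZ} loses an exponential in the same way.

\begin{theorem}\label{thm2}
Let $3<p<\infty$ and $0<b<1/p$, and let $c_p$ be as in Theorem \ref{thm1}. If $u$ blows up at $T_*<\infty$, then
\begin{equation}\label{blowup}
\limsup_{t\nearrow T_*}\ \frac{\exp\bigl(\|u(t)\|_{\Bes}^{2c_p}\bigr)\,\bigl\||D|^{-1+\frac3p}u(t)\bigr\|_{L^p}}{|\ln(T_*-t)|^{b}}=+\infty.
\end{equation}
\end{theorem}

In \cite[Theorem 1.2]{HNNZ} the exponent $b$ is called absolute, but the argument given there requires $bp$ to be small. We do not claim an exponent independent of $p$.

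The proof in \cite{HNNZ} splits $u$ into $[p]+3$ Picard-type iterates and a remainder, and estimates each piece with paraproducts. It then establishes bounded total speed, epochs of regularity, back propagation, iterated back propagation and annuli of regularity, and invokes Tao's two Carleman inequalities. It ends with an almost orthogonal family of test functions and an enstrophy estimate. From this list we keep only the epoch of regularity. Our argument has four parts.

\smallskip
\noindent\textbf{A linear energy inequality.} The Besov bound gives the pointwise inequality $|u|^2\lesssim M\,\cM(\nabla u)$, where $\cM$ is the maximal operator. For a weight that varies on the length scale $M$, it follows that the weighted energy $E$ and dissipation $D$ of $u$ itself satisfy $E'+D\le CE$. Combined with $\epsilon$-regularity, this yields a short time interval on which $u$ is bounded everywhere. It also shows that $u$ remains bounded afterwards at every point far from the set $H$ where the vorticity is not small during that interval.

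\smallskip
\noindent\textbf{An extreme point.} If $H$ is empty, we are done. Otherwise we take a point of $H$ with the largest first coordinate. A whole half-space near this point is then regular up to the final time, and no search for a regular region is needed.

\smallskip
\noindent\textbf{One Carleman inequality.} The time interval and the half-space together contain a wedge $\{x_1\ge vt\}$ that includes the extreme point. We use the polynomial weight
\[
a\,t^N(x_1-vt)-|x|^2 .
\]
Its positive superlevel sets are bounded and lie inside the wedge, so one cutoff along a level set handles all lateral boundaries. If the mollified vorticity is very small at the final time, the inequality shows that the extreme point does not belong to $H$, a contradiction.

\smallskip
\noindent\textbf{One good scale.} By \eqref{hypA}, the sequence $2^{-j}\|\dot\Delta_ju(t)\|_{L^\infty}$ is bounded in $\ell^p$. The pigeonhole principle therefore gives a scale at which the mollified vorticity is as small as required.

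\medskip
\noindent\textbf{Relation to earlier arguments.} The general plan of comparing vorticity during an epoch of regularity with vorticity at the final time, and then counting scales, is Tao's \cite{Tao}. The closest work is that of Liu and Meng \cite{LM}. They also track concentration in one coordinate direction, and they obtain epochs and local smoothing from $\epsilon$-regularity. Their argument uses the $L^3$ bound directly, locates a slab by a stopping rule, and combines two Carleman estimates in an iteration.

Local smoothing goes back to \cite{JS}, and its use in quantitative regularity to \cite{BP}. Energy estimates with Muckenhoupt weights are taken from Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. Seregin and Zhou \cite{SZ} used the inequality $\|u\|_{L^4}^2\lesssim\|u\|_{\dot B^{-1}_{\infty,\infty}}\|\nabla u\|_{L^2}$ in local energy estimates, and we obtain its pointwise form by Hedberg's method \cite{Hed}. Backward uniqueness in a half-space is a theorem of \cite{ESS}. The commutator computation and the cutoff along level sets are classical. Weights that add a growing term to a Gaussian appear in \cite{ESS,WW}, and weights with a moving center in \cite{EKPV}.

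Besides elementary Littlewood--Paley theory, the proof of Theorem \ref{thm1} quotes two classical results, stated in Subsection \ref{sub:tools}. It uses nothing from \cite{HNNZ,LM,Tao}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:pre} fixes the notation and states the quoted results. Section \ref{sec:energy} contains the weighted energy estimates. The regions of regularity and the Carleman inequality are in Section \ref{sec:reg}. Section \ref{sec:proofs} proves a key lemma and the two theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
We fix $3<p<\infty$ and use the following conventions.

$\bullet$ We put $\sigma:=1-\frac3p\in(0,1)$ and $p':=\frac p{p-1}$.

$\bullet$ The constant $C$ and the constants implicit in $\lesssim$ and $\asymp$ depend only on $p$, unless stated otherwise. The exponent $c_p$ may increase from line to line. Since $M\ge2$, any constant depending on $p$ can be absorbed into $M^{c_p}$.

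$\bullet$ $B(y,r)$ is the open ball of center $y$ and radius $r$, and $e_1=(1,0,0)$. The Hardy--Littlewood maximal operator is $\cM$, and the Riesz transforms are $\mathcal R_i$.

$\bullet$ The vorticity is $\omega:=\nabla\times u$. For a classical solution,
\begin{equation}\label{basic}
\partial_t\omega-\Delta\omega=\omega\cdot\nabla u-u\cdot\nabla\omega,\qquad
P=\sum_{i,j}\mathcal R_i\mathcal R_j(u^iu^j),\qquad
\nabla u=\nabla(-\Delta)^{-1}\nabla\times\omega.
\end{equation}

\subsection{Function spaces}
Let $\dot\Delta_j$ be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}, so that $\|f\|_{\dot B^s_{r,q}}$ is the $\ell^q(\Z)$ norm of $2^{js}\|\dot\Delta_jf\|_{L^r}$. The heat characterization \cite[Theorem 2.34]{BCD} and the $L^p\to L^\infty$ bound for $e^{s\Delta/2}$ give, for all $s>0$,
\begin{equation}\label{heat}
s^{\frac\sigma2}\|e^{s\Delta}f\|_{L^p}+s^{\frac12}\|e^{s\Delta}f\|_{L^\infty}\lesssim\|f\|_{\dot B^{-\sigma}_{p,\infty}}.
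\end{equation}
Interpolation between the exponents $2$ and $\infty$ shows that $\sum_j\|\dot\Delta_jh\|_{L^p}^p\lesssim\|h\|_{L^p}^p$. Taking $h=|D|^{-\sigma}f$ and using Bernstein's inequalities, we obtain
\begin{equation}\label{embed}
\|f\|_{\dot B^{-1}_{\infty,p}}+\|f\|_{\dot B^{-\sigma}_{p,\infty}}\lesssim\bigl\||D|^{-\sigma}f\bigr\|_{L^p}\lesssim\|f\|_{L^3},
\end{equation}
where the last step is the Hardy--Littlewood--Sobolev inequality. A classical solution is continuous in time with values in $L^3$. Hence the bounds in \eqref{hypM} and \eqref{hypA} hold at every time in $[0,T]$.

\subsection{Two classical tools}\label{sub:tools}
The first tool is a special case of the theory of Muckenhoupt weights.

\begin{lemma}[see {\cite[Lemmas 1 and 2]{FL}}]\label{lem:A2}
For $0<\gamma<3$, the operators $\cM$ and $\mathcal R_i$ are bounded on $L^2\bigl(\R^3,(1+|x|)^{-\gamma}dx\bigr)$.
\end{lemma}

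The second is the one-scale criterion of Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form that includes spatial derivatives. We need it only for smooth solutions.

\begin{lemma}[see {\cite[Lemma 2.2]{ESS}}]\label{lem:CKN}
There are absolute constants $\epsilon_*>0$ and $C_0,C_1,C_2,\dots$ with the following property. If $(u,P)$ is a smooth solution of \eqref{NS} on the closure of $(-1,0)\times B(0,1)$ and
\[
\int_{-1}^0\int_{B(0,1)}\bigl(|u|^3+|P|^{\frac32}\bigr)\,dx\,dt<\epsilon_*,
\]
then $|\nabla^ku(0,0)|\le C_k$ for all $k\ge0$.
\end{lemma}

We call a point $(t,y)$ \emph{$r$-regular} if
\[
|\nabla^ku(t,y)|\le C_k\,r^{-k-1}\qquad\text{for all }k\ge0.
\]
An $r$-regular point is also $r'$-regular for every $r'\le r$.

\section{Weighted energy estimates}\label{sec:energy}

In this section and the next, $(u,P)$ is a classical solution on $[-1,1]\times\R^3$ with
\begin{equation}\label{standing}
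\sup_{-1\le t\le1}\|u(t)\|_{\dot B^{-\sigma}_{p,\infty}}\le M,\qquad M\ge2.
\end{equation}
We use the weights
\[
\psi(x):=\bigl(1+M^{-2}|x|^2\bigr)^{-\frac\gamma2},\qquad\gamma:=3-\tfrac1p,\qquad\psi_y:=\psi(\cdot-y).
\]
They satisfy $|\nabla\psi|\lesssim M^{-1}\psi$ and $|\Delta\psi|\lesssim\psi$. Moreover $\psi_y\asymp1$ on $B(y,1)$, and $\psi_y\asymp\psi_z$ when $|y-z|\le1$. Since $\frac3{p'}-\gamma=-\frac2p<0$, we have
\begin{equation}\label{psi}
\|\psi\|_{L^q}\lesssim M^3\quad(p'\le q\le\infty),\qquad
\|\psi\|_{L^{p'}(\{|x|\ge R\})}\lesssim M^3R^{-\frac2p}\quad(R>0).
\end{equation}
The operators $\cM$ and $\mathcal R_i$ commute with translations and dilations. By Lemma \ref{lem:A2}, they are therefore bounded on $L^2(\psi_y\,dx)$, uniformly in $y$ and $M$. For $s>0$ define
\[
E_y(t):=\int|u(t)|^2\psi_y\,dx,\quad
D_y(t):=\int|\nabla u(t)|^2\psi_y\,dx,\quad
U_s(t,y):=\int|e^{s\Delta}u(t)|^2\psi_y\,dx.
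\]
Thus $U_s(t,\cdot)=\psi*|e^{s\Delta}u(t)|^2$. By \eqref{heat}, the second factor has $L^{p/2}$ norm $\lesssim M^2s^{-\sigma}$. Young's inequality and \eqref{psi}, with $q=p'$ and $q=\frac p{p-2}$, give
\begin{equation}\label{U}
\|U_s(t,\cdot)\|_{L^p}+\|U_s(t,\cdot)\|_{L^\infty}\lesssim M^5s^{-\sigma}.
\end{equation}

\begin{lemma}\label{lem:energy}
For all $t\in[-1,1]$, $y\in\R^3$ and $s>0$,
\begin{align}
\label{L4}&\int\bigl(|u(t)|^4+|P(t)|^2\bigr)\psi_y\,dx\lesssim M^2D_y(t),\\
\label{poincare}&E_y(t)\lesssim U_s(t,y)+sD_y(t),\\
\label{energy}&E_y'(t)+D_y(t)\le CE_y(t).
\end{align}
\end{lemma}

\begin{proof}
The gradient of the heat kernel at time $\tau$ has a radially decreasing majorant with integral $C\tau^{-1/2}$. Hence, pointwise,
\[
|u-e^{s\Delta}u|\le\int_0^s|\nabla\cdot e^{\tau\Delta}\nabla u|\,d\tau\lesssim s^{\frac12}\cM(\nabla u).
\]
Squaring and integrating against $\psi_y$ proves \eqref{poincare}. By \eqref{heat} we also get $|u|\lesssim Ms^{-1/2}+s^{1/2}\cM(\nabla u)$. Optimizing in $s$ at each point gives
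\[
|u|^2\lesssim M\,\cM(\nabla u).
\]
The weighted bounds for $\cM$ and $\mathcal R_i$, with the formula for $P$ in \eqref{basic}, now yield \eqref{L4}.

Finally, multiply \eqref{NS} by $2u\psi_y$ and integrate. By the Cauchy--Schwarz inequality and \eqref{L4},
\begin{align*}
E_y'+2D_y&=\int|u|^2\Delta\psi_y\,dx+\int\bigl(|u|^2+2P\bigr)u\cdot\nabla\psi_y\,dx\\
&\le CE_y+CM^{-1}(M^2D_y)^{\frac12}E_y^{\frac12}\le CE_y+D_y.\qedhere
\end{align*}
\end{proof}

The next lemma shows that the dissipation is large only on a set of controlled measure.

\begin{lemma}\label{lem:G}
The function $G(y):=\int_0^1D_y(t)\,dt$ satisfies $\|G\|_{L^p}\lesssim M^5$.
\end{lemma}

\begin{proof}
Put $\theta:=1+t\in(0,2]$. Use \eqref{energy}, and then \eqref{poincare} with $s=c\theta$ for a small constant $c$:
\[
(\theta^2E_y)'+\theta^2D_y\le C\theta E_y\le C\theta\,U_{c\theta}(t,y)+\tfrac12\theta^2D_y.
\]
Integration over $[-1,1]$ gives $G(y)\lesssim\int_{-1}^1\theta\,U_{c\theta}(t,y)\,dt$. The claim follows from Minkowski's inequality and \eqref{U}.
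\end{proof}

\section{Regularity and propagation}\label{sec:reg}

We first express the $\epsilon$-regularity criterion in terms of $D_y$.

\begin{lemma}\label{lem:eps}
There is $\epsilon_0>0$, depending only on $p$, such that the following holds for $0<r\le1$ and $0\le t\le1$. If
\[
M^2\int_{t-r^2}^tD_y(\tau)\,d\tau\le\epsilon_0r,
\]
then $(t,y)$ is $r$-regular.
\end{lemma}

\begin{proof}
By \eqref{L4}, the scale-invariant quantity $r^{-1}\int_{t-r^2}^t\int_{B(y,r)}(|u|^4+|P|^2)$ is at most $C\epsilon_0$. Rescale to the unit cylinder, and apply H\"older's inequality and Lemma \ref{lem:CKN}.
\end{proof}

\begin{proposition}[An epoch of regularity]\label{prop:epoch}
There are $\delta=M^{-c_p}\le\frac1{64}$ and $t_0\in[\frac14,\frac34]$ such that every point of $[t_0,t_0+4\delta]\times\R^3$ is $2\sqrt\delta$-regular.
\end{proposition}

\begin{proof}
Let $\Gamma:=\{y:M^2G(y)>\epsilon_0/2\}$. If $y\notin\Gamma$, then $(t,y)$ is $\frac12$-regular for all $t\in[\frac14,1]$, by Lemma \ref{lem:eps}. It remains to treat $y\in\Gamma$.

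Put $\Gamma':=\Gamma+B(0,1)$ and $F(t):=\int_{\Gamma'}D_z(t)\,dz$. Since $\psi_y\asymp\psi_z$ for $|y-z|\le1$, we have $D_y\lesssim F$ for $y\in\Gamma$, and $G\gtrsim M^{-2}$ on $\Gamma'$. By Lemma \ref{lem:G},
\[
\int_0^1F\,dt=\int_{\Gamma'}G\,dz\lesssim M^{2(p-1)}\|G\|_{L^p}^p\lesssim M^{7p}.
\]
By the pigeonhole principle, $\int F\,dt\lesssim M^{7p}\delta$ on some interval $[t_0-4\delta,t_0+4\delta]\subset[\frac14,\frac34]$. For $y\in\Gamma$ and $t\in[t_0,t_0+4\delta]$ it follows that
\[
M^2\int_{t-4\delta}^tD_y\,d\tau\le CM^{7p+2}\delta\le2\epsilon_0\sqrt\delta,
\]
provided $c_p$ is large. Apply Lemma \ref{lem:eps} with $r=2\sqrt\delta$.
\end{proof}

We fix these $\delta$ and $t_0$, and measure the vorticity inside the epoch by
\begin{equation}\label{g}
g(z):=\int_I\int_{B(z,1)}|\omega|^2\,dx\,dt,\qquad I:=[t_0+\delta,t_0+2\delta].
\end{equation}

\begin{proposition}[Local smoothing]\label{prop:smooth}
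Let $R\ge M^{c_p}$ with $c_p$ sufficiently large. If $g\le R^{-4}$ on $B(y,R)$, then $(t,y)$ is $\sqrt{(t-t_0)/2}$-regular for every $t\in[t_0+4\delta,1]$.
\end{proposition}

\begin{proof}
We have $g\lesssim G$, so $\|g\|_{L^p}\lesssim M^5$. By \eqref{basic}, $\nabla u$ is obtained from $\omega$ by Riesz transforms. Splitting at $|z-y|=R$ and using \eqref{psi}, we find
\[
\int_ID_y\,dt\lesssim\int_I\int|\omega|^2\psi_y\,dx\,dt\lesssim\int g(z)\psi_y(z)\,dz\lesssim R^{-1}+M^8R^{-\frac2p}.
\]
Hence $D_y(t_1)\lesssim\delta^{-1}M^8R^{-2/p}$ for some $t_1\in I$. Apply Gronwall's inequality to \eqref{energy} on $[t_1,1]$, and then use \eqref{poincare} and \eqref{U} with $s=R^{1/p}$:
\[
\int_{t_0+2\delta}^1D_y\,dt\lesssim E_y(t_1)\lesssim M^5s^{-\sigma}+sD_y(t_1)\lesssim\delta^{-1}M^8R^{-\frac\sigma p}.
\]
For large $c_p$, the left-hand side is therefore at most $\epsilon_0M^{-2}\sqrt\delta$. If $t\ge t_0+4\delta$ and $r^2=(t-t_0)/2$, then $r\ge\sqrt\delta$ and $t-r^2\ge t_0+2\delta$. So Lemma \ref{lem:eps} applies.
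\end{proof}

The last result of this section is linear and independent of the preceding ones.

\begin{proposition}[Backward uniqueness in a wedge]\label{prop:carl}
Let $\kappa\ge1$ and $N:=36\kappa$, and let $K$ be sufficiently large in terms of $\kappa$. Let $0<v\le K$ and $0<T_1\le1$. Suppose that $w:[0,T_1]\times\R^3\to\R^3$ is smooth and satisfies
\begin{equation}\label{ineq}
|w|+|\nabla w|\le K,\qquad
|\partial_tw-\Delta w|^2\le\kappa\Bigl(\frac{|\nabla w|^2}t+\frac{|w|^2}{t^2}\Bigr)
\end{equation}
on the wedge $W:=\{0<t\le T_1,\ x_1\ge vt\}$. Suppose also that
\begin{equation}\label{final}
|w(T_1,x)|\le\exp\bigl(-K^{2N+10}\bigr)\qquad\text{for }x_1\ge vT_1.
\end{equation}
Then $\iint_Z|w|^2\,dx\,dt\le K^{-1}$, where
\[
Z:=\{K^{-1}\le t\le T_1,\ |x|\le K,\ x_1\ge vt+1\}.
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\kappa$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^3)$ at a fixed time.

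\smallskip
\noindent{\sc Step 1.} The weight. Put
\[
\lambda(t):=K^{N+5}t^N,\qquad z:=x_1-vt,\qquad\phi:=\lambda z-|x|^2-K^4,
\]
and let $\Sigma$ be the set of points of $[0,T_1]\times\R^3$ where $\phi\ge0$. On $\Sigma$ we have $t>0$, $z>0$ and $|x|^2\le\lambda x_1$. Thus $\Sigma$ is a compact subset of $W$, on which $|x|\le\lambda$. The identity
\[
|\nabla\phi|^2=|\lambda e_1-2x|^2=\lambda^2-4(\phi+\lambda vt+K^4)
\]
gives the first three of the following bounds. The fourth follows because $t^N=\lambda K^{-N-5}\ge K^{-2N}$.
\begin{equation}\label{Sigma}
|\nabla\phi|\le\lambda,\qquad\phi\le\lambda^2,\qquad\lambda\ge2K^2,\qquad t^{-1}\le K^2\le\lambda\qquad\text{on }\Sigma.
\end{equation}
On $Z$ we have $\lambda z\ge K^5$, and therefore $\phi\ge K^4$.

\smallskip
\noindent{\sc Step 2.} The Carleman inequality. Let $f$ be smooth on $[0,T_1]\times\R^3$ and supported in $\Sigma$. Then
\[
\cL f:=e^\phi(\partial_t-\Delta)(e^{-\phi}f)=\partial_tf+\cB f+\cS f,
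\]
where
\[
\cB:=2\nabla\phi\cdot\nabla+\Delta\phi,\qquad\cS:=-\Delta-V,\qquad V:=\partial_t\phi+|\nabla\phi|^2.
\]
Since $\nabla^2\phi=-2\,\mathrm{Id}$, integration by parts in $x$ gives
\begin{align*}
2\langle\partial_tf,\cS f\rangle&=\frac d{dt}\langle\cS f,f\rangle+\int\partial_tV\,|f|^2\,dx,\\
2\langle\cB f,\cS f\rangle&=-8\|\nabla f\|^2+2\int\nabla\phi\cdot\nabla V\,|f|^2\,dx.
\end{align*}
With $\mu:=N/(4t)$, we also have $\|\cS f\|^2\ge2\mu\langle\cS f,f\rangle-\mu^2\|f\|^2$, and $\langle\cS f,f\rangle=\|\nabla f\|^2-\int V|f|^2$. Adding these relations and discarding $\|\partial_tf+\cB f\|^2$, we obtain
\begin{equation}\label{comm}
\|\cL f\|^2\ge\frac d{dt}\langle\cS f,f\rangle+(2\mu-8)\|\nabla f\|^2+\int Q|f|^2\,dx,
\end{equation}
where $Q:=\partial_tV+2\nabla\phi\cdot\nabla V-2\mu V-\mu^2$. Because $\partial_t\phi=\lambda'z-v\lambda$ and $\nabla\partial_t\phi=\lambda'e_1$,
\begin{align*}
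Q&=\partial_t^2\phi+4\nabla\phi\cdot\nabla\partial_t\phi-2\mu\,\partial_t\phi-(8+2\mu)|\nabla\phi|^2-\mu^2\\
&=(\lambda''-8\lambda'-2\mu\lambda')z+2\mu v\lambda+4\lambda\lambda'
-(2+8t)v\lambda'-(8+2\mu)|\nabla\phi|^2-\mu^2.
\end{align*}
The coefficient of $z$ equals $(\frac N2-1-8t)\lambda'/t$, so the first two terms are nonnegative on $\Sigma$. Each of the three subtracted terms is at most $\lambda\lambda'=N\lambda^2/t$ there. Indeed, by \eqref{Sigma}, for $K\ge N$ we have
\[
(2+8t)v\le10K\le\lambda,\qquad8+2\mu\le\frac Nt,\qquad\mu^2\le\frac{N^2\lambda}{16t}\le\frac{N\lambda^2}t.
\]
Hence $Q\ge N\lambda^2/t$ on $\Sigma$. Also $2\mu-8\ge N/(4t)=9\kappa/t$, since $N\ge32$. We integrate \eqref{comm} in time. The function $f$ vanishes near $t=0$, and $-\langle\cS f,f\rangle\le\int V|f|^2$ at $t=T_1$. Therefore
\begin{equation}\label{carleman}
9\kappa\iint\frac{|\nabla f|^2+\lambda^2|f|^2}t\,dx\,dt\le\iint|\cL f|^2\,dx\,dt+\int\bigl(V|f|^2\bigr)(T_1,x)\,dx.
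\end{equation}

\smallskip
\noindent{\sc Step 3.} The cutoff. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put $\eta:=\chi(\phi)$ and $f:=e^\phi\eta w$. By Step 1, the measures of $\Sigma$ and of its time slices are at most $K^C$. The same bound holds on $\Sigma$ for $t^{-1}$, $|\partial_t\phi|$, $|\nabla\phi|$ and $|V|$. The derivatives of $\eta$ are supported where $0\le\phi\le1$, and there $e^\phi\le e$. Using the first bound in \eqref{ineq}, we get on $\Sigma$
\[
|\cL f|\le e^\phi\eta\,|\partial_tw-\Delta w|+K^C,\qquad
e^\phi\eta\,|\nabla w|\le|\nabla f|+\lambda|f|+K^C.
\]
The second bound in \eqref{ineq} and the inequality $t^{-1}\le\lambda^2$ then give
\[
|\cL f|^2\le2\kappa\Bigl(\frac{3|\nabla f|^2+3\lambda^2|f|^2}t+\frac{|f|^2}{t^2}\Bigr)+K^C
\le8\kappa\,\frac{|\nabla f|^2+\lambda^2|f|^2}t+K^C.
\]
The first term on the right is absorbed by the left-hand side of \eqref{carleman}. Moreover $|f(T_1,\cdot)|\le1$, by \eqref{final} and because $\phi\le\lambda^2\le K^{2N+10}$ on $\Sigma$. We conclude that $\iint|f|^2\le K^C$. Since $|f|\ge e^{K^4}|w|$ on $Z$,
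\[
\iint_Z|w|^2\,dx\,dt\le K^Ce^{-2K^4}\le K^{-1}
\]
when $K$ is large.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Fix $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_\ell:=\ell^{-3}\rho(\cdot/\ell)$. The key lemma says that smallness of the vorticity at one time and one scale implies regularity.

\begin{lemma}[Key lemma]\label{lem:key}
For each $M\ge2$ there is $\ell=2^{-n}\ge\exp(-M^{c_p})$, with $n\in\N$, such that the following holds. If a classical solution on $[-1,1]\times\R^3$ satisfies \eqref{standing} and
\begin{equation}\label{small}
\|\rho_\ell*\omega(1)\|_{L^\infty}\le\ell,
\end{equation}
then $(1,y)$ is $\frac13$-regular for every $y\in\R^3$.
\end{lemma}

\begin{proof}
Let $\delta$, $t_0$ and $g$ be as in Section \ref{sec:reg}, and put $T_1:=1-t_0\ge\frac14$. Take $R=M^{c_p}\ge\delta^{-1}$, with $c_p$ large enough for Proposition \ref{prop:smooth} and for the use of Proposition \ref{prop:carl} below. Consider
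\[
H:=\{z\in\R^3:g(z)\ge R^{-4}\}.
\]
If $H$ is empty, Proposition \ref{prop:smooth} applies to every $y$ at $t=1$. This proves the lemma, because $\sqrt{T_1/2}\ge\frac13$. We assume that $H$ is not empty and derive a contradiction.

\smallskip
\noindent{\sc Step 1.} An extreme point. Since $\omega\in L^2(I\times\R^3)$, the function $g$ is continuous and tends to zero at infinity. So $H$ is compact, and it contains a point with maximal first coordinate. After a translation in space, this point is $3Re_1$. If $y_1\ge4R$, the ball $B(y,R)$ does not meet $H$. By Proposition \ref{prop:smooth},
\begin{equation}\label{half}
(t_0+\tau,y)\text{ is }\sqrt{\tau/2}\text{-regular whenever }y_1\ge4R\text{ and }4\delta\le\tau\le T_1.
\end{equation}

\smallskip
\noindent{\sc Step 2.} The wedge. We check the hypotheses of Proposition \ref{prop:carl} for
\[
w(\tau,x):=\omega(t_0+\tau,x),\qquad v:=R/\delta,\qquad K:=R^5.
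\]
Note that $v\le R^2\le K$. Let $0<\tau\le T_1$ and $x_1\ge v\tau$. If $\tau\le4\delta$, then Proposition \ref{prop:epoch} applies to the point $(t_0+\tau,x)$. If $\tau\ge4\delta$, then $x_1\ge4R$ and \eqref{half} applies. In both cases the point is $r$-regular with $r^2=\max\{\delta,\tau/2\}$. Consequently, on the wedge,
\[
|w|+|\nabla w|\le C\delta^{-\frac32}\le K,\qquad|u|^2\le\frac{2C_0^2}\tau,\qquad|\nabla u|^2\le\frac{4C_1^2}{\tau^2}.
\]
By the vorticity equation in \eqref{basic}, the bounds \eqref{ineq} hold with an absolute constant $\kappa$.

Next let $x_1\ge vT_1$. Then $x_1\ge16R$, so \eqref{half} gives $|\nabla\omega(1,\cdot)|\le C$ on $B(x,1)$. Together with \eqref{small}, this yields
\[
|w(T_1,x)|\le|\rho_\ell*\omega(1)(x)|+|\omega(1,x)-\rho_\ell*\omega(1)(x)|\le C\ell.
\]
We define $\ell$ as the largest power of $\frac12$ for which this last bound is at most $\exp(-K^{2N+10})$. Then \eqref{final} holds. The number $\ell$ depends only on $M$ and $p$, and $\ell\ge\exp(-M^{c_p})$.

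\smallskip
\noindent{\sc Step 3.} The contradiction. On the cylinder $[\delta,2\delta]\times B(3Re_1,1)$ we have
\[
\tau\ge K^{-1},\qquad|x|\le K,\qquad x_1-v\tau\ge R-1\ge1.
\]
So this cylinder lies in $Z$, and Proposition \ref{prop:carl} gives $g(3Re_1)\le K^{-1}=R^{-5}$. This is impossible, because $3Re_1\in H$.
\end{proof}

It remains to find a scale at which \eqref{small} holds.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Fix $t\in(0,T]$, and let $\ell=2^{-n}$ be given by Lemma \ref{lem:key}. For $j,k\in\Z$ put
\[
a_j:=2^{-j}\|\dot\Delta_ju(t)\|_{L^\infty},\qquad\beta_k:=2^{-2k}\|\rho_{2^{-k}}*\omega(t)\|_{L^\infty}.
\]
By Bernstein's inequalities, with three derivatives placed on $\rho_{2^{-k}}$ when $j>k$,
\[
\|\rho_{2^{-k}}*\dot\Delta_j\omega(t)\|_{L^\infty}\lesssim\min\{1,2^{3(k-j)}\}\,2^{2j}a_j.
\]
Hence $\beta_k\lesssim\sum_j2^{-|j-k|}a_j$. Young's inequality, \eqref{embed} and \eqref{hypA} give
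\begin{equation}\label{count}
\sum_k\beta_k^p\lesssim\sum_ja_j^p\lesssim A.
\end{equation}
In particular, $\beta_k>\ell^3$ for at most $CA\ell^{-3p}$ integers $k$.

Let $m_0$ be the least integer with $2\cdot4^{-m_0}\le t$, so that $\sqrt t\le3\cdot2^{-m_0}$. Choose an integer $m$ with
\[
m_0\le m\le m_0+CA\ell^{-3p}\qquad\text{and}\qquad\beta_{m+n}\le\ell^3.
\]
Put $r:=2^{-m}$ and
\[
\tilde u(s,x):=r\,u\bigl(t+r^2(s-1),rx\bigr),\qquad-1\le s\le1.
\]
With the rescaled pressure, this is a classical solution. It satisfies \eqref{standing}, because dyadic rescaling preserves the Besov norm. Its vorticity satisfies
\[
\|\rho_\ell*\tilde\omega(1)\|_{L^\infty}=r^2\|\rho_{r\ell}*\omega(t)\|_{L^\infty}=\ell^{-2}\beta_{m+n}\le\ell.
\]
By Lemma \ref{lem:key}, $\|\nabla^ku(t)\|_{L^\infty}\le C_k(3/r)^{k+1}$ for all $k\ge0$. Finally,
\[
\frac{3\sqrt t}r\le9\cdot2^{CA\ell^{-3p}}\le\exp\bigl(A\exp(M^{c_p})\bigr)
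\]
after increasing $c_p$. This proves \eqref{main}.
\end{proof}

\begin{remark}
Hypothesis \eqref{hypA} was used only in \eqref{count}, and only at the time $t$ under consideration. It can be replaced by $\|u(t)\|_{\dot B^{-1}_{\infty,q}}^q\le A$ for any $1\le q<\infty$, and $c_p$ then depends on $q$ as well. By \eqref{embed}, Theorem \ref{thm1} also recovers the double exponential bound in $L^3$ of \cite{LM}, without their explicit exponent.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Here $c_p$ is the fixed constant of Theorem \ref{thm1}, and the other constants may depend on $u$. Write
\[
X(t):=\|u(t)\|_{\dot B^{-\sigma}_{p,\infty}},\qquad Y(t):=\bigl\||D|^{-\sigma}u(t)\bigr\|_{L^p},\qquad L(t):=|\ln(T_*-t)|.
\]
If \eqref{blowup} fails, then $\exp(X^{2c_p})\,Y\lesssim L^b$ near $T_*$. In particular $Y\lesssim L^b$. Since $X\lesssim Y$ by \eqref{embed}, we also have $\exp(X^{2c_p})\lesssim L^b$ at the times when $X\ge1$.

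The function $L$ is increasing near $T_*$, and $X$ and $Y$ are bounded on compact subsets of $[0,T_*)$. So for $t$ close to $T_*$, Theorem \ref{thm1} applies on $[0,t]$ with $M^{2c_p}\lesssim\ln L(t)$ and $A\lesssim L(t)^{bp}$. As $bp<1$, it gives
\[
\ln\|u(t)\|_{L^\infty}\le C+CL(t)^{bp}\exp\bigl(C\sqrt{\ln L(t)}\bigr)=o(L(t)).
\]
This contradicts \eqref{leray}, by which $\ln\|u(t)\|_{L^\infty}\ge\frac12L(t)-C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} D. Albritton, \emph{Blow-up criteria for the Navier--Stokes equations in non-endpoint critical Besov spaces}, Anal. PDE \textbf{11} (2018), 1415--1456.

\bibitem{AB} D. Albritton and T. Barker, \emph{Global weak Besov solutions of the Navier--Stokes equations and applications}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 197--263.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

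\bibitem{BP} T. Barker and C. Prange, \emph{Quantitative regularity for the Navier--Stokes equations via spatial concentration}, Comm. Math. Phys. \textbf{385} (2021), 717--792.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982), 771--831.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{On uniqueness properties of solutions of Schr\"odinger equations}, Comm. Partial Differential Equations \textbf{31} (2006), 1811--1823.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys \textbf{58} (2003), 211--250.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, \emph{Weak solutions for Navier--Stokes equations with initial data in weighted $L^2$ spaces}, Arch. Ration. Mech. Anal. \textbf{237} (2020), 347--382; numbering as in arXiv:1906.11038.

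\bibitem{GKP} I. Gallagher, G. S. Koch and F. Planchon, \emph{Blow-up of critical Besov norms at a potential Navier--Stokes singularity}, Comm. Math. Phys. \textbf{343} (2016), 39--82.

\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HNNZ} R. Hu, P.-T. Nguyen, Q.-H. Nguyen and P. Zhang, \emph{Quantitative bounds for bounded solutions of 3-D Navier--Stokes equations in the endpoint critical Besov spaces}, arXiv:2411.06483.

\bibitem{JS} H. Jia and V. \v Sver\'ak, \emph{Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions}, Invent. Math. \textbf{196} (2014), 233--265.

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

\bibitem{LM} Q. Liu and C. Meng, \emph{Double-exponential quantitative regularity for the three-dimensional Navier--Stokes equations}, arXiv:2612.50868.

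\bibitem{Pal} S. Palasek, \emph{Improved quantitative regularity for the Navier--Stokes equations in a scale of critical spaces}, Arch. Ration. Mech. Anal. \textbf{242} (2021), 1479--1531.

\bibitem{SZ} G. Seregin and D. Zhou, \emph{Regularity of solutions to the Navier--Stokes equations in $\dot B^{-1}_{\infty,\infty}$}, arXiv:1802.03600.

\bibitem{Tao} T. Tao, \emph{Quantitative bounds for critically bounded solutions to the Navier--Stokes equations}, in: Nine Mathematical Challenges: An Elucidation, Proc. Sympos. Pure Math. 104, Amer. Math. Soc., 2021, 149--193.

\bibitem{WW} J. Wu and W. Wang, \emph{On backward uniqueness for the heat operator in cones}, arXiv:1310.6249.

\end{thebibliography}

\end{document}
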